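\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\delay}{\overline{\tau}}

\begin{document}

\title{A Short Proof of the Incremental Redundancy Exponent for ARQ Channels with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gopala, Nam and El Gamal showed that incremental redundancy ARQ with at most $L$ rounds achieves the error exponent $\min\{E_F(R),LE_r(R/L)\}$, where $E_F$ is Forney's feedback exponent and $E_r$ is the random coding exponent. We give a short, self-contained proof that uses only Bayes' rule and one moment bound. The two exponents are evaluated at the same, arbitrary, input distribution, and an example shows that they cannot in general be optimized separately.
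\end{abstract}

\section{Introduction}

In \cite{Forney}, Forney showed that a receiver which may ask for retransmissions attains an error exponent $E_F(R)$ well above the random coding exponent $E_r(R)$. His receiver discards every block that it rejects, and the number of rounds is unbounded. Gopala, Nam and El Gamal \cite{GNE} limited the number of rounds to $L$. Their main result \cite[Theorem~3]{GNE} is that incremental redundancy ARQ (IR-ARQ), which sends new symbols in every round and decodes them jointly, achieves
\begin{equation}\label{intro}
\min\{E_F(R),\;L\,E_r(R/L)\}.
\end{equation}
Their proof, the only one we know of, goes round by round. It quotes Forney's bounds on the erasure and undetected error probabilities at the lengths $N,2N,\dots,(L-1)N$, and Gallager's bound \cite{Gallager} at length $LN$. It then adds the error terms, compares their exponents by a monotonicity argument, and lets the erasure exponent tend to zero.

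The proof given here follows a single quantity, the posterior probability $\pi_k$ that the receiver's best guess after $k$ rounds is wrong. A receiver that stops as soon as $\pi_k\le\delta$ errs before the deadline with probability at most $\delta$, whatever the code and however many rounds there are. So no undetected error exponent is needed, and the intermediate rounds need no analysis. It is enough that $\pi_1$ and $\pi_L$ be small, and one moment bound gives both facts.

The two ingredients are known; our contribution is to show that they suffice. The moment bound is the calculation of Gallager and Forney (see also \cite{Merhav}), which we prove in full. The guarantee given by a posterior threshold is standard in sequential testing \cite{BV} and in reliability-based retransmission \cite{WCW}, and sequential tests were applied to stop-feedback exponents in \cite{GMS}. Errors are also split into early and final ones in \cite{Ostman}, at finite block length, and in the two-phase codes of Lalitha and Javidi \cite{LJ}, whose second phase discards the first.

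One point in the statement needs care. The exponents in \cite{GNE} are written with a maximum over input distributions, but the proof there uses one codebook drawn from one distribution. We prove (\ref{intro}) for every such distribution. This includes the capacity-achieving one used in \cite{GNE}, and it gives the maximized form whenever the two exponents have a common maximizer. With two independent maxima, (\ref{intro}) is false for some channels.

Section~\ref{model} defines the model and the exponents. Section~\ref{deadline} treats the two decoders under a deadline; the whole proof of the main theorem is in Section~\ref{ir}. Section~\ref{examples} covers the channels studied in \cite{GNE} and gives the counterexample, and Section~\ref{conc} concludes.

\section{The ARQ Channel}\label{model}

The channel is memoryless with transition density $W(y|x)$, and $W(\y|\x)$ denotes the product density. For discrete alphabets, integrals are sums. One of $M$ equiprobable messages is sent in rounds of $N$ symbols, according to a codebook fixed in advance. After each round the receiver either decides on a message and sends an ACK, or sends a NACK. We write $K$ for the number of rounds used, $\delay=N\,\E K$ for the average delay, and $P_e$ for the average error probability.

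\begin{definition}
A sequence of schemes, indexed by $N$, has rate $R$ if $(\ln M)/\delay\to R$. Its error exponent is $\limsup_{N\to\infty}\,(-\ln P_e)/\delay$.
\end{definition}

Given an observation $\y$ and the corresponding codewords $\x_1,\dots,\x_M$, let $\hat m$ be the maximum likelihood (ML) message, with ties broken by a fixed rule. By Bayes' rule, the conditional probability that $\hat m$ is wrong is
\begin{equation}\label{pi}
\pi=1-\frac{W(\y|\x_{\hat m})}{\sum_j W(\y|\x_j)} .
\end{equation}
Forney's test with threshold $T\ge0$ accepts $\hat m$ when $W(\y|\x_{\hat m})\ge e^{NT}\sum_{j\ne\hat m}W(\y|\x_j)$. Equivalently, it accepts when
\begin{equation}\label{test}
\pi\le\delta,\qquad\text{where}\quad \delta=\frac1{1+e^{NT}} .
\end{equation}

For an input distribution $p$ and $0<s\le\rho\le1$, put
\begin{equation}\label{Eo}
E_o(s,\rho,p)=-\ln\int\Big(\int W(y|x)^{1-s}\,p(\ud x)\Big)\Big(\int W(y|x)^{s/\rho}\,p(\ud x)\Big)^{\rho}\ud y .
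\end{equation}
The feedback exponent and the random coding exponent are
\begin{align}
E_F(R,p)&=\sup_{0<s\le\rho\le1}\frac{E_o(s,\rho,p)-\rho R}{s},\label{EF}\\
E_r(R,p)&=\sup_{0<\rho\le1}\Big[E_o\Big(\frac{\rho}{1+\rho},\rho,p\Big)-\rho R\Big].\label{Er}
\end{align}

\section{ARQ with a Deadline}\label{deadline}

From now on $K\le L$, for a fixed $L\ge2$. In round $L$ the receiver outputs its ML decision without testing it.

\subsection{Memoryless Decoding}

In Forney's scheme the same block is sent in every round, and $\hat m$ and $\pi$ are computed from the latest block alone. Let $E_{MD}(R,L)$ be the best exponent of this scheme. The main theorem does not depend on this subsection. We include it because the converse that separates the two schemes, the upper bound in \cite[Theorem~2]{GNE}, also has a short proof.

\begin{proposition}\label{md}
Memoryless decoding satisfies $P_e\ge P_{ML}^{\,L}$, where $P_{ML}$ is the ML error probability for one block. Hence, on a discrete memoryless channel, $E_{MD}(R,L)\le L\,E_{sp}(R)$ at every $R>0$ at which the sphere packing exponent $E_{sp}$ is continuous.
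\end{proposition}

\begin{proof}
Let $\lambda_m$ be the one-block ML error probability of message $m$, and imagine that all $L$ copies are sent. If the ML decision is wrong on every copy, the receiver errs no matter when it stops. Thus $P_e\ge\frac1M\sum_m\lambda_m^L\ge P_{ML}^{\,L}$, by convexity.

The sphere packing bound \cite[Theorem~5.8.1]{Gallager} states that every code of length $N$ and rate $R_1$ has $P_{ML}\ge\exp\{-N[E_{sp}(R_1-o(1))+o(1)]\}$. The second claim follows because $\delay\ge N$, $R_1\ge(\ln M)/\delay\to R$, and $E_{sp}$ is nonincreasing.
\end{proof}

\subsection{Incremental Redundancy ARQ}\label{ir}

In IR-ARQ each message has a codeword of length $LN$, whose $k$th block is sent in round $k$. Let $E_{IR}(R,L)$ be the supremum of the exponents achievable in this way at rate $R$. The symbols sent do not depend on the feedback, so we may imagine that all $L$ blocks are transmitted and that the receiver ignores those after round $K$.

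Let $m$ be the transmitted message. Using the first $kN$ symbols of the output and of each codeword, define $\pi_k$ by (\ref{pi}) and put
\[
\Lambda_k=\sum_{j\ne m}\frac{W(\y|\x_j)}{W(\y|\x_m)} .
\]
The denominator is positive almost surely. The posterior probability of $m$ is $1/(1+\Lambda_k)$, and that of $\hat m$ is no smaller. Therefore $\pi_k\le\min\{1,\Lambda_k\}$.

\begin{lemma}\label{moment}
Let $M=\lfloor e^{NR}\rfloor+1$, and draw all code symbols independently from $p$. For $0<s\le\rho\le1$, averaging over the codebook as well,
\[
\E\,\pi_k^s\;\le\;\E\,\Lambda_k^s\;\le\;e^{-N[kE_o(s,\rho,p)-\rho R]} .
\]
\end{lemma}

\begin{proof}
Given $m$, $\x_m$ and $\y$, each of the other codewords has law $Q=p^{\otimes kN}$. The inequality $(\sum a_j)^s\le(\sum a_j^{s/\rho})^{\rho}$, followed by Jensen's inequality for $u\mapsto u^\rho$, gives
\[
\E[\Lambda_k^s\mid m,\x_m,\y]\le W(\y|\x_m)^{-s}\Big((M-1)\int W(\y|\x)^{s/\rho}\,Q(\ud\x)\Big)^{\rho}.
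\]
Averaging over $\x_m$ and $\y$, we obtain
\begin{equation}\label{block}
\E\,\Lambda_k^s\le e^{\rho NR}\int\Big(\int W(\y|\x)^{1-s}Q(\ud\x)\Big)\Big(\int W(\y|\x)^{s/\rho}Q(\ud\x)\Big)^{\rho}\ud\y .
\end{equation}
The integral is the product of $kN$ copies of the one in (\ref{Eo}).
\end{proof}

\begin{theorem}\label{main}
For every memoryless channel, input distribution $p$, rate $R\ge0$ and deadline $L\ge2$,
\[
E_{IR}(R,L)\ \ge\ \min\{E_F(R,p),\;L\,E_r(R/L,p)\}.
\]
\end{theorem}

\begin{proof}
We may assume that the minimum is positive. Fix $T>0$ below it, and take $\delta$ from (\ref{test}). By (\ref{EF}) and (\ref{Er}), there are admissible pairs $(s,\rho)$ and $(s',\rho')$ with
\begin{equation}\label{strict}
E_o(s,\rho,p)-\rho R>sT,\qquad L\,E_o(s',\rho',p)-\rho'R>T .
\end{equation}
Since $1/\delta\le2e^{NT}$ and $\pi_L\le\pi_L^{s'}$, Lemma~\ref{moment} shows that
\begin{equation}\label{key}
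\eta_N:=\E\big[(\pi_1/\delta)^s+\pi_L/\delta\big]\longrightarrow0
\end{equation}
on average over the codebook. For each $N$, fix a codebook that is no worse than this average. Then (\ref{key}) holds for these fixed codebooks.

Let $K$ be the first round with $\pi_k\le\delta$, or $L$ if there is none, and output the ML message of that round. By Markov's inequality, $\Pr(K>1)=\Pr(\pi_1>\delta)\le\eta_N$. Hence $N\le\delay\le N(1+L\eta_N)$, and the rate is $R$.

The event $\{K=k\}$ is determined by the first $k$ received blocks, and given those blocks the ML message is wrong with probability $\pi_k$. So $P_e=\E\,\pi_K$. Since either $\pi_K\le\delta$ or $K=L$,
\[
P_e\le\delta+\E\,\pi_L\le(1+\eta_N)\,\delta\le(1+\eta_N)\,e^{-NT}.
\]
The exponent is therefore at least $T$, and $T$ can be any positive number below the minimum.
\end{proof}

The receiver in this proof is exactly the one in \cite{GNE}, with its thresholds $T_k=T/k$. In particular, that receiver achieves $E_F(R,p)$ whenever $LE_r(R/L,p)\ge E_F(R,p)$.

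\section{Examples}\label{examples}

Nothing in this section is needed for Theorem~\ref{main}. We check that the same argument gives the variants used in \cite{GNE}, and then show why the two exponents must share an input distribution.

\subsection{The Binary Symmetric and Very Noisy Channels}

For these channels, both exponents in \cite{GNE} are those of the capacity-achieving input, so Theorem~\ref{main} applies as it stands. At low rates, \cite{GNE} also uses the expurgated function
\[
E_x(s,\rho,p)=-\rho\ln\iint\Big(\int W(y|x)^{1-s}W(y|x')^{s}\,\ud y\Big)^{1/\rho}p(\ud x)\,p(\ud x'),
\]
where $0<s\le1\le\rho$. The following two remarks hold for any channel.

First, $E_x$ does not enlarge the feedback exponent. Jensen's inequality applied to the inner integral gives $E_x(s,\rho,p)\le\rho E_o(s/\rho,1,p)$, and so $(E_x(s,\rho,p)-\rho R)/s\le E_F(R,p)$.

Second, Theorem~\ref{main} remains true with $E_r$ replaced by
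\[
E_{ex}(R,p)=\sup_{\rho\ge1}\big[E_x(\tfrac12,\rho,p)-\rho R\big].
\]
To see this, we use Gallager's expurgation argument. Replace the second inequality in (\ref{strict}) by $LE_x(\frac12,\rho',p)-\rho'R>T$, with $\rho'\ge1$, and draw $2M$ codewords. For a given codebook, put
\[
u_m=\E[(\Lambda_1/\delta)^s\mid m],\qquad
v_m=\E[\Lambda_L^{1/2}/\delta\mid m]\le\frac1\delta\sum_{j\ne m}\int\sqrt{W(\y|\x_m)W(\y|\x_j)}\,\ud\y .
\]
The ensemble mean of $u_m$ tends to zero as before, since doubling $M$ costs only a constant factor in (\ref{block}). By subadditivity of $v\mapsto v^{1/\rho'}$, the ensemble mean of $v_m^{1/\rho'}$ is at most $2M(\delta^{-1}e^{-LNE_x(1/2,\rho',p)})^{1/\rho'}$, which also tends to zero. Fix a codebook on which the mean over $m$ of $u_m+v_m^{1/\rho'}$ is no worse than average, and keep the better half of its codewords. Deleting codewords can only decrease $\Lambda_k$, so $u_m$ and $v_m$ tend to zero uniformly over the remaining messages. As $\pi_1\le\Lambda_1$ and $\pi_L\le\Lambda_L^{1/2}$, this gives (\ref{key}), and the rest of the proof is unchanged.

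\subsection{The Additive White Gaussian Noise Channel}

Let the noise have unit variance, and require $\|\x\|^2\le NA$ of every block. Take $p=\mathcal N(0,A)$. Following Gallager \cite{Gallager}, draw each block independently from $p^{\otimes N}$ conditioned on a shell, here $NA-\sqrt N\le\|\x\|^2\le NA$. By the central limit theorem, the probability $\mu_N$ of the shell has a positive limit. For $0\le t<1/(2A)$, the law of a block is at most
\[
\mu_N^{-1}e^{t\sqrt N}\,p_t^{\otimes N},\qquad\text{where}\quad p_t(\ud x)=e^{t(x^2-A)}p(\ud x).
\]
Inequality (\ref{block}) holds for any codeword law $Q$, and its right side is increasing in the measure $Q$. So Lemma~\ref{moment} holds with $p_t$ in place of $p$, up to a factor $e^{o(N)}$ that the strict inequalities (\ref{strict}) absorb. With $\beta=1-2tA$, Gaussian integration gives
\[
E_o(s,\rho,p_t)=(1+\rho)tA+\frac12\ln\beta+\frac\rho2\ln\Big(\beta+\frac{sA}\rho\Big)
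+\frac12\ln\Big(1+\frac{sA(1-s-s/\rho)}{\beta+sA/\rho}\Big),
\]
which is the function $E_o(s,\rho,t)$ of \cite{GNE}. The ensemble does not depend on $t$. Hence Theorem~\ref{main} holds under the power constraint with $t$ optimized separately in the two exponents. The same substitution applies to $E_x$.

\subsection{A Channel with Different Optimal Inputs}

Write $E_F(R)$ and $E_r(R)$ for the suprema of (\ref{EF}) and (\ref{Er}) over $p$.

\begin{proposition}\label{counter}
There are a discrete memoryless channel and a rate $R$ below its capacity such that $E_{IR}(R,2)<\min\{E_F(R),\,2E_r(R/2)\}$.
\end{proposition}

\begin{proof}
The input alphabet is the disjoint union of sets $\mathcal A$ and $\mathcal B$, of sizes $2^{48}$ and $2^{24}$. A letter of $\mathcal A$ is replaced by an erasure $*$ with probability $1/8$. In every other case the output equals the input. The capacity is at least $42\ln2$, and we take $R=40\ln2$.

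For $p$ uniform on $\mathcal A$ and $\rho<1$, we have $E_o(s,\rho,p)=-\ln(\frac18+\frac78\,2^{-48\rho})$, independently of $s$. Its slope at $\rho=0$ is $42\ln2>R$. Fixing a small $\rho$ and letting $s\to0$ gives $E_F(R)=\infty$. For $q$ uniform on $\mathcal B$, we have $E_o(\frac12,1,q)=24\ln2$, so $2E_r(R/2)\ge8\ln2$. We show that $E_{IR}(R,2)\le6\ln2$.

Take any sequence of schemes of rate $R$. Let $\x_m^*$ be the codeword $\x_m$, of length $2N$, with all its letters from $\mathcal A$ erased. When $m$ is sent, $\x_m^*$ is received with probability at least $8^{-2N}$. It suffices to find, for each large $N$ with $P_e<1/8$, a set $S$ of at least $M/4$ messages on which $\x_m^*$ takes only $o(M)$ values. Indeed, each value is decoded to just one message, so $P_e\ge(\frac14-o(1))8^{-2N}$, while $\delay\ge N$.

If $\delay\ge3N/2$, then $M\ge2^{(60-o(1))N}$. The words $\x_m^*$ take at most $(2^{24}+1)^{2N}=o(M)$ values, so $S$ can be the set of all messages.

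If $\delay<3N/2$, then $\Pr(K=1)>1/2$, so a correct decision is made in the first round with probability more than $3/8$. Here $M\ge2^{(40-o(1))N}$. Let $S$ consist of the messages whose first block has at least $N/2$ letters from $\mathcal A$. The other messages have at most $2^{N}2^{24N}2^{12N}=o(M)$ distinct first blocks. Messages sharing a first block together contribute at most $1/M$ to the probability of a correct first-round decision. Hence $|S|\ge(\frac38-o(1))M$. For $m\in S$, the word $\x_m^*$ has at most $3N/2$ unerased letters, all in $\mathcal B$. It therefore takes at most $2^{2N}2^{36N}=o(M)$ values.
\end{proof}

Separate optimization is possible at the cost of one round. Draw the first block from $p$ and the later blocks from $q$. The integral in (\ref{block}) still factors, and $E_o(\frac{\rho}{1+\rho},\rho,p)\ge0$ by Jensen's inequality. The proof of Theorem~\ref{main} then gives
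\[
E_{IR}(R,L)\ge\min\{E_F(R),\;(L-1)E_r(R/(L-1))\}.
\]
This bound also follows from the two-phase construction in \cite[Proposition~1]{LJ}.

\section{Conclusions}\label{conc}

The IR-ARQ exponent of \cite{GNE} follows from the identity $P_e=\E\,\pi_K$ and one moment bound, used at the first and last rounds. The first use controls the delay and gives $E_F(R,p)$. The second controls the forced decision and gives $LE_r(R/L,p)$. The stopping rule by itself accounts for all errors before the deadline. The argument extends to expurgated and power-constrained ensembles, and the common input distribution in the statement cannot be dropped.

\end{document}
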